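# Simultaneous Decoding and Error Exponents for Quantum Multiple Access Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallager's random coding bound is proved for classical-quantum multiple access channels with any number of senders. It holds for a single channel use, up to a factor that depends only on the number of senders. The bound is used to achieve the quantum counterpart of the Liu–Hughes exponent in random access with collision detection, and to obtain a source-channel coding exponent. A converse for the latter is proved above a critical rate. In that range, this determines the reliability function of symmetric quantum multiple access channels, and that of distributed compression of arbitrary correlated sources with quantum side information. Unlike in the classical case, a receiver that does not know the channel cannot in general attain these exponents.

**Index Terms:** multiple access, classical-quantum channel, simultaneous decoding, error exponent, random access, source-channel coding

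## I. Introduction

The subject of this paper is the error exponent of multiple access channels (MACs) whose output is a quantum state. For classical outputs, random coding exponents were given by Slepian and Wolf [1] and Gallager [2], and improved by Liu and Hughes [3]. Farkas and Kói [4], building on Csiszár [5], achieved the exponent of [3] in a version of the random access model of Luo and Ephremides [6], and derived source-channel coding exponents from it. All these proofs split the error event according to the set of senders whose messages are decoded incorrectly, and bound each part separately.

For quantum outputs this splitting is the main obstacle. Winter [7] found the capacity region by successive decoding. Simultaneous decoding was established for two senders, and conjectured in general, by Fawzi, Hayden, Savov, Sen and Wilde [8]. Sen [9] proved the conjecture, but his bound involves a fractional power of the error probability and so loses in the exponent. Qi, Wang and Wilde [10] and Cheng [11] reduced decoding to testing one state against a sum of noncommuting alternatives. However, Mosonyi, Szilágyi and Weiner [12] showed that the exponent of such a test can be strictly worse than that of every individual test.

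Even for one sender, the quantum form of Gallager's bound was long a conjecture, due to Burnashev and Holevo [13]. Its exponent was established by Renes [14] and by Li and Yang [15], and its one-shot form by Cheng and Liu [16]. The matching converses are due to Dalai [17] and, for source coding, to Cheng, Hanson, Datta and Hsieh [18].

Here the full bound is proved for any number of senders (Theorem 1). To our knowledge, even its exponent was not known for general channels with two senders. The random access theorem of [4] is then extended to quantum outputs and any number of senders, for a receiver that knows the channel (Theorem 2). Theorems 3 and 4 give a source-channel coding exponent and show that it is tight above a critical rate. This holds for random codes over every channel, and for all codes over symmetric channels.

The main tool is a union bound for quantum decoding (Lemma 1), which splits the Gram matrix of the code instead of the error event. Gram matrices were used to bound errors in [13] and by Barnum and Knill [19]. As far as we know, comparing one with its diagonal also underlies the pairwise bounds of Cheng and Liu [20], and the Hilbert–Schmidt case of Lemma 1 is not claimed as new. Schatten norms were applied to covering and decoupling problems by Dupuis [21], and to their multi-user versions by Cheng, Gao and Berta [22] and by Colomer and Winter [23]. Such problems are linked to decoding by the duality used in [14]. The random halving in Lemma 2 is a standard device, see Bourgain and Tzafriri [24].

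Universal quantum decoders were constructed by Hayashi [25] and, for MACs, by Hayashi and Cai [26]. Appendix C shows that universality, which costs nothing in [3]–[5], can force a loss in the exponent.

## II. Notation

Alphabets are finite, Hilbert spaces are finite dimensional, and logarithms are to base 2. We write $[K]=\{1,\dots,K\}$. The letter $S$ always denotes a nonempty subset of $[K]$, and $S^c$ its complement. For a tuple $x$ we put $x_S=(x_k)_{k\in S}$. For rates and code sizes we put $R_S=\sum_{k\in S}R_k$ and $N_S=\prod_{k\in S}N_k$.

A *classical-quantum MAC* $W$ assigns a density operator $W_x$ to each $x\in\mathcal X_1\times\dots\times\mathcal X_K$. For input sequences $\mathbf x$, the output $W_{\mathbf x}$ is the tensor product over the $n$ channel uses. A decoder is a measurement, that is, a family of operators $\Pi_m\ge0$ summing to $I$. For a product distribution $Q=Q_1\times\dots\times Q_K$ and $r\ge0$, define

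$$
E_0(S,r,Q)=-\log\sum_{x_{S^c}}Q(x_{S^c})\operatorname{Tr}\Big(\sum_{x_S}Q(x_S)\,W_x^{\frac1{1+r}}\Big)^{1+r}.\tag{1}
$$

This function vanishes at $r=0$. Its derivative there is the conditional Holevo information $I(X_S\wedge Z|X_{S^c})$, where $Z$ is the output system.

The Schatten norms are $\|B\|_p=(\operatorname{Tr}|B|^p)^{1/p}$. Besides Hölder's inequality for them, we use the following known facts, in which $A,C,D,G\ge0$.

**(F1)** The map $A\mapsto\operatorname{Tr}A^t$ is nondecreasing for $t>0$, and concave for $0<t\le1$ [27].

**(F2)** For $t\ge1$, $\operatorname{Tr}(CDC)^t\le\operatorname{Tr}C^tD^tC^t$ (Araki–Lieb–Thirring [28]).

**(F3)** There is an orthonormal basis $\{e_j\}$ such that
$$\operatorname{Tr}(A^{1/2}GA^{1/2})^{1/2}=\sum_j\sqrt{\langle e_j,Ge_j\rangle\langle e_j,Ae_j\rangle}.$$
This is due to Fuchs and Caves [29]. The case of singular operators follows by continuity and compactness.

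**(F4)** Let $\mathbf u\in\mathcal U^n$ have type $P_U$. Consider the uniform distribution on the sequences in $\mathcal X^n$ of conditional type $P$ given $\mathbf u$. Whenever $D(P\|Q|P_U)<\infty$, it is pointwise at most [30]
$$(n+1)^{|\mathcal U||\mathcal X|}\,2^{nD(P\|Q|P_U)}\,Q^n(\cdot|\mathbf u).$$

**(F5)** Let $\omega_0,\omega_1$ be density operators with $\operatorname{supp}\omega_0\subseteq\operatorname{supp}\omega_1$, and put
$$
\psi(r)=-(1+r)\log\operatorname{Tr}\,\omega_0^{\frac1{1+r}}\omega_1^{\frac r{1+r}}.\tag{2}
$$
Suppose $b>0$, $0\le T_n\le I$ and $\operatorname{Tr}\omega_1^{\otimes n}T_n\le2^{-nb}$ for all $n$. The converse part of the quantum Hoeffding theorem [31], [32] states that
$$
\liminf_{n\to\infty}-\frac1n\log\operatorname{Tr}\omega_0^{\otimes n}(I-T_n)\le\sup_{r>0}\,[\psi(r)-rb].
$$
The function $\psi$ is nonnegative and analytic on $(0,\infty)$, with $\psi(0+)=0$. It is concave, being a perspective of the concave function $s\mapsto-\log\operatorname{Tr}\omega_0^{1-s}\omega_1^s$.

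## III. Simultaneous decoding

In this section the channel is used once. Sender $k$ has $N_k$ equiprobable messages, independent of those of the other senders.

**Definition 1.** For a finite family of operators $\Theta_m\ge0$, let
$$
Err(\Theta)=\min_{\Pi}\sum_m\operatorname{Tr}\Theta_m(I-\Pi_m),
$$
where the minimum is over all measurements. If the message tuple $m$ is encoded as $x(m)$, the error probability $Err$ of the code is this quantity with $\Theta_m=W_{x(m)}/N_{[K]}$.

**Theorem 1.** *Draw all codewords independently, those of sender $k$ according to $Q_k$. Then for any numbers $r_S\in[0,1]$,*
$$
\mathbb E\,Err\le2\cdot64^K\sum_SN_S^{\,r_S}\,2^{-E_0(S,r_S,Q)}.\tag{3}
$$

**Remark 1.** Each $S$ has its own parameter $r_S$, and the constant depends on neither the dimension nor the alphabets. Since (1) is additive over channel uses, the exponent
$$\min_S\max_{0\le r\le1}[E_0(S,r,Q)-rR_S]$$
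is achievable. For commuting outputs this is the exponent of [1], [2].

The following lemma takes the place of the classical union bound.

**Lemma 1.** *Let $\Theta_m\ge0$, $m\in\mathcal M$, be operators on $\mathcal H$. Partition the ordered pairs $(m,m')$ with $m\ne m'$ into sets $D_1,\dots,D_\nu$. For each $t\in[\nu]$ choose $q_t,q_t'\in[1,2]$, and define $p_t\in[1,2]$ by*
$$\frac1{p_t}=\frac1{2q_t}+\frac1{2q_t'}.$$
*Let $\Gamma_t$ be the block matrix whose $(m,m')$ block is $\Theta_m^{1/(2q_t)}\Theta_{m'}^{1/(2q_t')}$ if $(m,m')\in D_t$, and zero otherwise. Then*
$$
Err(\Theta)\le\max_t\big(\nu\|\Gamma_t\|_{p_t}\big)^{p_t}.\tag{4}
$$

*Proof.* Let $\mathcal K=\bigoplus_m\mathcal H$, and let $P_m$ project onto the $m$th summand. Let $B:\mathcal K\to\mathcal H$ be the block row with entries $\Theta_m^{1/2}$. The Gram matrix $G=B^*B$ has blocks $\Theta_m^{1/2}\Theta_{m'}^{1/2}$, and its block diagonal part is $A=\bigoplus_m\Theta_m$.

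By the singular value decomposition, there is an isometry $U:\mathcal H\to\mathcal K$ with
$$\operatorname{Tr}UBA^{1/2}=\|BA^{1/2}\|_1=\operatorname{Tr}(A^{1/2}GA^{1/2})^{1/2}.$$
Use the measurement $\Pi_m=U^*P_mU$. Since $(I-P_m)A^{1/2}P_m=0$,
$$
\operatorname{Tr}\Theta_m(I-\Pi_m)=\|(I-P_m)UBP_m\|_2^2\le\|(UB-A^{1/2})P_m\|_2^2.
$$
Summing over $m$ gives $Err(\Theta)\le\beta$, where
$$
\beta=\|UB-A^{1/2}\|_2^2=\operatorname{Tr}G+\operatorname{Tr}A-2\operatorname{Tr}(A^{1/2}GA^{1/2})^{1/2}.
$$

Let $g_j$ and $a_j$ be the diagonal entries of $G$ and $A$ in the basis given by (F3). Then $\beta=\sum_j(\sqrt{g_j}-\sqrt{a_j})^2$. Let $T$ be diagonal in this basis, with entries $(\sqrt{g_j}-\sqrt{a_j})/(\sqrt{g_j}+\sqrt{a_j})$, where $0/0=0$. Then
$$
\|T\|_\infty\le1,\qquad\operatorname{Tr}T(G-A)=\beta,\qquad\operatorname{Tr}AT^2\le\beta.\tag{5}
$$

Put $\theta_t=\frac12-\frac1{2q_t}$ and $\theta_t'=\frac12-\frac1{2q_t'}$, so that $\theta_t+\theta_t'=1-1/p_t\le\frac12$. Comparing blocks, with the convention $A^0=I$, we have
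$$G-A=\sum_tA^{\theta_t}\Gamma_tA^{\theta_t'}.$$
Hölder's inequality, Lemma 3 of Appendix A and (5) now give
$$
\beta\le\sum_t\|A^{\theta_t'}TA^{\theta_t}\|_{1/(\theta_t+\theta_t')}\,\|\Gamma_t\|_{p_t}\le\sum_t\beta^{1-1/p_t}\,\|\Gamma_t\|_{p_t}.
$$
Some term of the last sum is at least $\beta/\nu$. If $\beta>0$, this gives $\beta^{1/p_t}\le\nu\|\Gamma_t\|_{p_t}$ for that $t$, and (4) follows. ∎

The next packing lemma allows arbitrary message weights and several classes of messages. This generality is needed in Sections IV and V.

**Lemma 2.** *Let $\mathcal M=\mathcal M_1\times\dots\times\mathcal M_K$ be partitioned into $L$ classes. Let $X_k(a)$, for $k\in[K]$ and $a\in\mathcal M_k$, be independent random variables with finite ranges. Let $\Theta_m\ge0$ be an operator determined by $m$ and $X_1(m_1),\dots,X_K(m_K)$. For each class $c$ and each $S$, choose $q=q(c,S)\in[1,2]$ and put*
$$
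\Lambda_{c,S,\mu}=\sum_{m\in c:\ m_{S^c}=\mu}\mathbb E\big[\Theta_m^{1/q}\,\big|\,X_k(\mu_k),\,k\in S^c\big],\qquad
g(c,S)=\sum_\mu\mathbb E\operatorname{Tr}\Lambda_{c,S,\mu}^{\,q}.
$$
*Then*
$$
\mathbb E\,Err(\Theta)\le2\cdot64^KL^5\sum_{c,S}g(c,S).\tag{6}
$$

*Proof.* Apply Lemma 1 with one set for each triple $(S,c,c')$. This set consists of the pairs with $m\in c$, $m'\in c'$ and $\{k:m_k\ne m_k'\}=S$, and its parameters are $q=q(c,S)$ and $q'=q(c',S)$. Thus $\nu\le2^KL^2$. We claim that the corresponding matrix $\Gamma$ and index $p$ satisfy
$$
\mathbb E\|\Gamma\|_p^p\le16^K\big(g(c,S)+g(c',S)\big).\tag{7}
$$
The right side of (4) is at most $\nu^2\sum_t\|\Gamma_t\|_{p_t}^{p_t}$, so (7) implies (6).

To prove (7), take independent fair bits $\epsilon_k(a)$ for $k\in S$ and $a\in\mathcal M_k$, independent of the codewords. Call $m$ *left* if $\epsilon_k(m_k)=1$ for all $k\in S$, and *right* if $\epsilon_k(m_k)=0$ for all $k\in S$. Let $\Gamma^\epsilon$ retain those blocks of $\Gamma$ whose row is left and whose column is right. Each nonzero block is retained with probability $4^{-|S|}$. Hence $\Gamma=4^{|S|}\mathbb E_\epsilon\Gamma^\epsilon$, and by convexity
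$$
\|\Gamma\|_p^p\le16^K\,\mathbb E_\epsilon\|\Gamma^\epsilon\|_p^p.\tag{8}
$$

A left tuple and a right tuple automatically differ in every coordinate in $S$. Therefore $\Gamma^\epsilon$ is a direct sum, over $\mu=m_{S^c}$, of products $C_\mu^*C_\mu'$. Here $C_\mu$ is the block row of the operators $\Theta_m^{1/(2q)}$ over left $m\in c$ with $m_{S^c}=\mu$. The row $C_\mu'$ is formed in the same way from the right tuples in $c'$, with $q'$ in place of $q$.

Fix $\mu$, and put $\Sigma=C_\mu C_\mu^*$ and $\Sigma'=C_\mu'C_\mu'^*$. Then
$$
\|C_\mu^*C_\mu'\|_p^p=\operatorname{Tr}(\Sigma^{1/2}\Sigma'\Sigma^{1/2})^{p/2}=\operatorname{Tr}(\Sigma'^{1/2}\Sigma\Sigma'^{1/2})^{p/2}.
$$
Since $p\le2$, (F1) shows that this is concave and nondecreasing in each of $\Sigma$ and $\Sigma'$ separately.

Condition on $\epsilon$ and on $X_k(\mu_k)$, $k\in S^c$. Then $\Sigma$ and $\Sigma'$ are independent, because they depend on disjoint sets of the remaining codewords. Their conditional means are at most $\Lambda=\Lambda_{c,S,\mu}$ and $\Lambda'=\Lambda_{c',S,\mu}$. Apply Jensen's inequality twice, and then Hölder's inequality. The conditional mean of $\|C_\mu^*C_\mu'\|_p^p$ is at most
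$$
\|\Lambda^{1/2}\Lambda'^{1/2}\|_p^p\le(\operatorname{Tr}\Lambda^q)^{\frac p{2q}}(\operatorname{Tr}\Lambda'^{q'})^{\frac p{2q'}}\le\operatorname{Tr}\Lambda^q+\operatorname{Tr}\Lambda'^{q'}.
$$
The last step uses $\frac p{2q}+\frac p{2q'}=1$. Taking expectations, summing over $\mu$ and using (8) proves (7). ∎

*Proof of Theorem 1.* Use Lemma 2 with one class, $\Theta_m=W_{X(m)}/N_{[K]}$ and $q=1+r_S$. Then
$$g(c,S)=N_{S^c}\,N_{[K]}^{-1}\,N_S^{\,q}\,2^{-E_0(S,r_S,Q)}=N_S^{\,r_S}\,2^{-E_0(S,r_S,Q)}.\qquad∎$$

## IV. Random access with collision detection

Now each sender holds several codebooks of length $n$. It selects one without informing the other senders or the receiver.

**Definition 2.** Fix $\mathbf u\in\mathcal U^n$ of type $P_U$. A *library* for sender $k$ consists of $M_k$ codebooks. Its $i$th codebook has a rate $R_k^i\ge0$ and contains $N_k^i=\lfloor2^{nR_k^i}\rfloor$ codewords, all of conditional type $P_k^i$ given $\mathbf u$. For a selection $\mathbf i=(i_1,\dots,i_K)$, the tuples of selected rates and conditional types are denoted by $R^{\mathbf i}$ and $P^{\mathbf i}$. The number of selections is $M=M_1\cdots M_K$.

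The receiver outputs either a selection together with $K$ messages, or "collision". It should decode when $\mathbf i$ lies in a prescribed set $\mathcal D$, and report a collision otherwise.

**Definition 3.** Given the selection $\mathbf i$ and uniform messages, $Err_d(\mathbf i)$ is the probability that the output differs from the transmitted selection and messages. The probability that the output is not "collision" is $Err_c(\mathbf i)$.

For distributions $P=(P_1,\dots,P_K)$ define
$$
E_0^{cc}(S,r,P)=\max_Q\Big[E_0(S,r,Q)-\sum_{k\in[K]}D(P_k\|Q_k)-r\sum_{k\in S}D(P_k\|Q_k)\Big],\tag{9}
$$
where $Q$ ranges over product distributions. For conditional distributions $P$ given $U$, define
$$
\mathcal E_{LH}(R,P)=\min_S\max_{0\le r\le1}\Big[\sum_uP_U(u)\,E_0^{cc}(S,r,P(\cdot|u))-rR_S\Big].\tag{10}
$$
Appendix B shows that for commuting outputs this is the exponent of Liu and Hughes.

**Theorem 2.** *Let library parameters, a set $\mathcal D$ and a number $\eta\ge0$ be given, and put*
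$$\kappa_n=3\cdot256^KM^6(n+1)^{2|\mathcal U|\sum_k|\mathcal X_k|}.$$
*There are libraries with these parameters and a decoder such that:*

*(i) For every $\mathbf i\in\mathcal D$,*
$$Err_d(\mathbf i)\le\kappa_n\,2^{-n\mathcal E_{LH}(R^{\mathbf i}+\eta,\,P^{\mathbf i})},$$
*where $\eta$ is added to each rate.*

*(ii) For every $\mathbf i\notin\mathcal D$, $\ Err_c(\mathbf i)\le\kappa_n2^{-n\eta}$.*

**Remark 2.** Adding $\eta$ to each rate lowers (10) by at most $K\eta$. If $M$ is subexponential, the choice $\eta=n^{-1}\log\kappa_n+n^{-1/2}$ therefore achieves $\mathcal E_{LH}(R^{\mathbf i},P^{\mathbf i})$ for all $\mathbf i\in\mathcal D$ at once, while $Err_c\to0$ outside $\mathcal D$. Taking $Q=P$ in (9) shows that the exponent is positive whenever $R_S<I(X_S\wedge Z|X_{S^c},U)$ for all $S$.

*Proof of Theorem 2.* Let $J=\lceil2^{n\eta}\rceil$ and $\mathcal E_{\mathbf i}=\mathcal E_{LH}(R^{\mathbf i}+\eta,P^{\mathbf i})$.

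*Step 1: Enlarged libraries.* Let $\mathcal M_k$ consist of the triples $(i,a,b)$ with $i\in[M_k]$, $a\in[N_k^i]$ and $b\in[J]$. Draw their codewords independently and uniformly from the prescribed conditional type classes. Apply Lemma 2 with one class for each selection. For $m$ in class $\mathbf i$, write $\tilde N_k=JN_k^{i_k}$ and set
$$
\Theta_m=2^{n\mathcal E_{\mathbf i}}\,W_{\mathbf X(m)}/\tilde N_{[K]}\quad\text{if }\mathbf i\in\mathcal D,\qquad\Theta_m=0\quad\text{otherwise}.
$$

Fix $\mathbf i\in\mathcal D$ and $S$. Let $r$ attain the maximum in (10), let $Q(\cdot|u)$ attain that in (9) for each $u$, and put $q=1+r$. Then
$$
g(\mathbf i,S)=2^{n\mathcal E_{\mathbf i}}\,\tilde N_S^{\,r}\;\mathbb E\operatorname{Tr}\big(\mathbb E[W_{\mathbf X}^{1/q}\,|\,\mathbf X_{S^c}]\big)^q.
$$
By (F4), the law of $\mathbf X_k$ is at most $\lambda_kQ_k^n(\cdot|\mathbf u)$, where
$$\lambda_k=(n+1)^{|\mathcal U||\mathcal X_k|}\,2^{nD(P_k^{i_k}\|Q_k|P_U)}.$$
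By (F1) and factorization over the channel uses, the expectation in $g(\mathbf i,S)$ is at most
$$
\prod_{k\notin S}\lambda_k\,\prod_{k\in S}\lambda_k^{1+r}\;2^{-n\sum_uP_U(u)E_0(S,r,Q(\cdot|u))}.
$$
Also $\tilde N_S\le2^K2^{n(R^{\mathbf i}_S+|S|\eta)}$. It follows from (9) and (10) that
$$g(\mathbf i,S)\le2^K(n+1)^{2|\mathcal U|\sum_k|\mathcal X_k|}.$$

Choose a measurement attaining $Err(\Theta)$. Let $\widetilde{Err}(\mathbf i)$ be its average error probability on the enlarged codebooks of selection $\mathbf i$. By (6),
$$
\mathbb E\sum_{\mathbf i\in\mathcal D}2^{n\mathcal E_{\mathbf i}}\,\widetilde{Err}(\mathbf i)\le\tfrac23\kappa_n.\tag{11}
$$

*Step 2: Collision detection.* Draw independent uniform tags $b_k(i,a)\in[J]$, independently of Step 1. To send message $a$ from codebook $i$, sender $k$ transmits the codeword of $(i,a,b_k(i,a))$. The receiver performs the measurement of Step 1. It accepts the outcome if the decoded selection lies in $\mathcal D$ and all $K$ decoded tags agree with those assigned to the decoded messages. Otherwise it reports a collision.

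For $\mathbf i\in\mathcal D$, the mean of $Err_d(\mathbf i)$ over the tags is at most $\widetilde{Err}(\mathbf i)$. For $\mathbf i\notin\mathcal D$, any outcome whose selection lies in $\mathcal D$ involves a codebook that was not used. The tags of that codebook are independent of the transmitted state and of the measurement. Hence $\mathbb E\,Err_c(\mathbf i)\le1/J$. Together with (11),
$$
\mathbb E\Big[\sum_{\mathbf i\in\mathcal D}2^{n\mathcal E_{\mathbf i}}Err_d(\mathbf i)+\sum_{\mathbf i\notin\mathcal D}2^{n\eta}Err_c(\mathbf i)\Big]\le\tfrac23\kappa_n+M\le\kappa_n.
$$
Any realization for which the bracket is at most $\kappa_n$ satisfies (i) and (ii). ∎

**Remark 3.** This decoder depends on $W$, whereas that of [4] does not. By Appendix C, the dependence cannot be removed.

## V. Error exponents in source-channel coding

A *source with quantum side information* is a family of operators $\tau_y\ge0$, indexed by $y\in\mathcal Y_1\times\dots\times\mathcal Y_K$, with $\sum_y\operatorname{Tr}\tau_y=1$. The letter $y$ has probability $\operatorname{Tr}\tau_y$. Sender $k$ observes $y_k$, and the receiver holds the state $\tau_y/\operatorname{Tr}\tau_y$. The source is memoryless, and its components may be correlated.

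We also allow independent messages of rates $R_k\ge0$ and noiseless links of rates $C_k\ge0$. Channel coding and distributed source coding then become special cases of one model.

### A. An achievable exponent

**Definition 4.** In a *source-channel code* of length $n$, sender $k$ observes $m_k=(\mathbf y_k,a_k)$. Here $\mathbf y_k$ is its source sequence, and $a_k$ is an independent uniform message in $[N_k]$, with $N_k=\lceil2^{nR_k}\rceil$. The sender maps $m_k$ to a channel input $\mathbf x_k\in\mathcal X_k^n$ and a link index $b_k\in[J_k]$, with $J_k=\lfloor2^{nC_k}\rfloor$.

Given $b=(b_1,\dots,b_K)$, the receiver applies a measurement $\{\Pi^b_m\}$ to the side information and the channel output. The probability that it fails to recover $m$ is $Err$. The *reliability function* is the supremum of $\liminf_n(-\frac1n\log Err)$ over all sequences of codes.

**Definition 5.** Let $Q$ be a product distribution. A random code is *$Q$-distributed* if, for each fixed $m$, the tuple of channel inputs has law $Q^n$.

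Define
$$
\varphi_S(r)=E_0(S,r,Q)-\log\sum_{y_{S^c}}\operatorname{Tr}\Big(\sum_{y_S}\tau_y^{\frac1{1+r}}\Big)^{1+r},\tag{12}
$$
$$
\mathcal Ej=\min_S\max_{0\le r\le1}\big[\varphi_S(r)-r(R_S-C_S)\big].\tag{13}
$$
Each $\varphi_S$ is analytic, since the supports of the operators involved do not depend on $r$. Also $\varphi_S(0)=0$.

**Theorem 3.** *For every source, channel, product distribution $Q$ and length $n$, there is a $Q$-distributed random code with*
$$\mathbb E\,Err\le2\cdot512^K\,2^{-n\mathcal Ej}.$$

*Proof.* For each $k$ and $m_k$, independently draw a channel input from $Q_k^n$ and a uniform link index. Apply Lemma 2 with one class and
$$
\Theta_m=N_{[K]}^{-1}\;\tau_{\mathbf y}\otimes W_{\mathbf X(m)}\otimes|b(m)\rangle\langle b(m)|.
$$
For $q=1+r$, the three tensor factors can be evaluated separately. This gives
$$
g(c,S)=(N_S/J_S)^r\,2^{-n\varphi_S(r)}\le4^K\,2^{-n[\varphi_S(r)-r(R_S-C_S)]}.
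$$
Optimize $r$ for each $S$ and sum over $S$. ∎

### B. Tightness above the critical rate

**Definition 6.** The channel $W$ is *symmetric* if each $\mathcal X_k$ is a group and $W_x=U_x\rho U_x^*$. Here $\rho$ is a density operator, and $U$ is a projective unitary representation of $\mathcal X_1\times\dots\times\mathcal X_K$.

Classical modulo-additive MACs are symmetric. So is distributed dense coding, in which each sender applies a Pauli operator to its share of an arbitrary joint state and forwards that share to the receiver.

**Theorem 4.** *Suppose that $\mathcal Ej>0$, and that some $S$ attaining the minimum in (13) satisfies*
$$
R_S-C_S\ge\varphi_S'(1).\tag{14}
$$

*(i) For every channel and every sequence of $Q$-distributed random codes,*
$$\liminf_{n\to\infty}-\frac1n\log\mathbb E\,Err\le\mathcal Ej.$$

*(ii) If $W$ is symmetric and $Q$ is uniform, the reliability function equals $\mathcal Ej$.*

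*Proof.* (i) Discard the input letters of probability zero. Fix $S$ as in the hypothesis, and put $f(r)=\varphi_S(r)-r(R_S-C_S)$. Since $f(0)=0<\mathcal Ej$ and $f'(1)\le0$, there is $r^*\in(0,1]$ with $f(r^*)=\mathcal Ej$ and $f'(r^*)=0$.

*Step 1: Two hypotheses.* For $w=(y_{S^c},x_{S^c})$ let
$$
\Lambda_w(r)=Q(x_{S^c})^{\frac1{1+r}}\sum_{y_S,x_S}Q(x_S)\,(\tau_y\otimes W_x)^{\frac1{1+r}}.
$$
Then $\sum_w\operatorname{Tr}\Lambda_w(r)^{1+r}=2^{-\varphi_S(r)}$. Thus the operators $\gamma_w=2^{\varphi_S(r^*)}\Lambda_w(r^*)^{1+r^*}$ satisfy $\sum_w\operatorname{Tr}\gamma_w=1$. With $d=\prod_{k\in S}|\mathcal Y_k|$, define the density operators
$$
\omega_0=\bigoplus_{y,x}Q(x)\,\tau_y\otimes W_x,\qquad
\omega_1=\frac1d\bigoplus_{y,x}Q(x_S)\,\gamma_{(y_{S^c},x_{S^c})}.
$$
The support of $\omega_1$ contains that of $\omega_0$. By Hölder's inequality, the function (2) satisfies
$$
\psi(r)-r\log d=-(1+r)\log\sum_w\operatorname{Tr}\Lambda_w(r)\,\gamma_w^{\frac r{1+r}}\ \ge\ \varphi_S(r),\tag{15}
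$$
with equality at $r=r^*$.

Put $b_0=\log d+R_S-C_S$. By (15), the concave differentiable function $\psi(r)-rb_0$ lies above $f$ and touches it at $r^*$. Its derivative therefore vanishes at $r^*$, and
$$
\sup_{r>0}\,[\psi(r)-rb_0]=\mathcal Ej.\tag{16}
$$

We check that $b_0>0$. A nonnegative concave function on $(0,\infty)$ is nondecreasing, so $b_0=\psi'(r^*)\ge0$. If $b_0=0$, then $\psi$ is constant on $[r^*,\infty)$. By analyticity and $\psi(0+)=0$ it then vanishes identically, contradicting (16) and $\mathcal Ej>0$.

*Step 2: A test derived from the code.* For $m=(\mathbf y,a)$, let $T_n$ be the block diagonal operator with blocks
$$
T_{\mathbf y,\mathbf x}=\frac1{N_{[K]}}\sum_a\mathbb E\big[\Pi_m^{b(m)}\,\big|\,\mathbf X(m)=\mathbf x\big].
$$
Because the code is $Q$-distributed, $\operatorname{Tr}\omega_0^{\otimes n}(I-T_n)=\mathbb E\,Err$. Writing $\gamma$ also for tensor products, we have
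$$
\operatorname{Tr}\omega_1^{\otimes n}T_n=\frac{d^{-n}}{N_{[K]}}\sum_m\mathbb E\,\frac{\operatorname{Tr}\Pi_m^{b(m)}\,\gamma_{(\mathbf y_{S^c},\mathbf X_{S^c}(m))}}{Q^n(\mathbf X_{S^c}(m))}.
$$

Fix the code and $m_{S^c}$. Then $\mathbf X_{S^c}(m)$ and $b_{S^c}(m)$ are fixed, while $b_S(m)$ takes at most $J_S$ values. Hence $\sum_{m_S}\Pi_m^{b(m)}\le J_SI$. It follows that
$$
\operatorname{Tr}\omega_1^{\otimes n}T_n\le\frac{d^{-n}J_S}{N_S}\sum_{\mathbf w}\operatorname{Tr}\gamma_{\mathbf w}\le2^{-nb_0}.
$$
Now (F5) and (16) prove (i).

(ii) Given any code, draw a uniform sequence $\mathbf g\in(\mathcal X_1\times\dots\times\mathcal X_K)^n$. Let each sender multiply its channel input letterwise, on the left, by its own component of $\mathbf g$. Let the receiver undo $U_{\mathbf g}$ before measuring. The error probability is unchanged, and the resulting random code is $Q$-distributed for uniform $Q$. So (i) applies to every sequence of codes, and Theorem 3 gives the reverse inequality. ∎

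**Remark 4.** The construction in (15) can be made at any $r^*>0$. Thus $\varphi_S$ is a minimum of concave functions, and is concave. Consequently $\mathcal Ej>0$ exactly when, for all $S$,
$$
R_S-C_S<\varphi_S'(0)=I(X_S\wedge Z|X_{S^c})-H(Y_S|Y_{S^c},B),\tag{17}
$$
where $B$ is the side information system.

Put $e_S=\varphi_S(1)-\varphi_S'(1)$, which is positive unless $\varphi_S$ is linear. If (14) fails for $S$, its term in (13) exceeds $e_S$. Hence Theorem 4 applies whenever $0<\mathcal Ej\le\min_Se_S$. If no $\varphi_S$ is linear, this covers all rates in the region (17) at which one of its inequalities is sufficiently close to equality.

**Remark 5.** With a trivial source and no links, Theorem 4 shows that, under (14), the reliability function of a symmetric MAC is the exponent in Remark 1.

A channel with one-letter inputs is also symmetric. Therefore, under (14), the reliability function for distributed compression of *any* source with quantum side information, at rates $C_1,\dots,C_K$, is
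$$
\min_S\max_{0\le r\le1}\Big[rC_S-\log\sum_{y_{S^c}}\operatorname{Tr}\Big(\sum_{y_S}\tau_y^{\frac1{1+r}}\Big)^{1+r}\Big],
$$
whenever this is positive.

## VI. Conclusions

The error types of a quantum MAC can be bounded separately, at the cost of a factor that depends only on the number of senders. This yields the Gallager and Liu–Hughes exponents, the latter simultaneously over codebook libraries and with collision detection. Above the critical rate, it also yields the reliability functions of symmetric quantum MACs and of distributed compression with quantum side information.

For channels without symmetry, our converse concerns random codes only. Their reliability function is not determined here; see [33] for upper bounds in the classical case. The best exponent available to a quantum receiver that does not know the channel is also left open.

## Appendix A. A weighted norm inequality

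**Lemma 3.** *Let $A\ge0$, and let $T$ be Hermitian with $\|T\|_\infty\le1$. If $\theta,\theta'\ge0$ and $s=\theta+\theta'\le\frac12$, then*
$$\|A^{\theta'}TA^\theta\|_{1/s}\le(\operatorname{Tr}AT^2)^s,$$
*with the conventions $A^0=I$ and $0^0=1$.*

*Proof.* The case $s=0$ is the hypothesis on $T$. For $s>0$, write $T=|T|^{\theta'/s}\,O\,|T|^{\theta/s}$, where $O$ is a unitary commuting with $T$. Hölder's inequality gives
$$
\|A^{\theta'}TA^\theta\|_{1/s}\le\big\|A^{\theta'}|T|^{\theta'/s}\big\|_{1/\theta'}\;\big\||T|^{\theta/s}A^\theta\big\|_{1/\theta}.
$$
If $\theta=0$, the second factor is $1$. Otherwise apply (F2) with $t=1/(2\theta)\ge1$:
$$
\big\||T|^{\theta/s}A^\theta\big\|_{1/\theta}^{1/\theta}=\operatorname{Tr}\big(|T|^{\theta/s}A^{2\theta}|T|^{\theta/s}\big)^{\frac1{2\theta}}\le\operatorname{Tr}A|T|^{1/s}\le\operatorname{Tr}AT^2.
$$
The last step uses $1/s\ge2$ and $\|T\|_\infty\le1$. The first factor is bounded in the same way. ∎

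## Appendix B. The exponent for classical channels (calculations)

**Proposition 1.** *Suppose the $W_x$ are diagonal in a common basis, with entries $W(z|x)$. Then (10) equals*
$$
\min_S\min_V\Big[D(V_{Z|XU}\|W|V_{XU})+\sum_{k\in[K]}H_V(X_k|U)-H_V(X|U)+\Big|\sum_{k\in S}H_V(X_k|U)-H_V(X_S|X_{S^c},Z,U)-R_S\Big|^+\Big],
$$
*where $V$ ranges over the distributions of $(U,X,Z)$ with $V_{UX_k}=P_UP_k$ for all $k$. For $K=2$ this is the Liu–Hughes exponent as stated in [4].*

*Proof.* Fix $S$, $r$ and $u$, and suppress $u$. Let $c_k=1+r$ for $k\in S$, and $c_k=1$ otherwise. On the distributions $V$ of $(X,Z)$ supported where $W(z|x)>0$, consider the continuous convex function
$$
\Psi(V)=-H_V(X,Z)-\mathbb E_V\log W(Z|X)-rH_V(X_S|X_{S^c},Z).
$$
Recall that $-\log\sum_ja_j=\min_V[-H(V)-\sum_jV(j)\log a_j]$. Applying this to the outer and inner sums in (1) gives, for positive $Q$,
$$E_0(S,r,Q)=\min_V\Big[\Psi(V)-\sum_kc_k\,\mathbb E_V\log Q_k(X_k)\Big].$$
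The bracket in (9) therefore equals
$$
\min_V\Big[\Psi(V)+\sum_kc_kH(P_k)+\sum_k\sum_{x_k}\big(P_k(x_k)-V_{X_k}(x_k)\big)\,c_k\log Q_k(x_k)\Big].
$$

The maximum in (9) equals the supremum over positive $Q$. As $Q$ varies, the functions $c_k\log Q_k$ range over all Lagrange multipliers for the constraints $V_{X_k}=P_k$, up to additive constants that cancel. The minimax theorem gives
$$
E_0^{cc}(S,r,P)=\min_{V:\,V_{X_k}=P_k\ \forall k}\Big[\Psi(V)+\sum_kc_kH(P_k)\Big].
$$
Average over $u$ and subtract $rR_S$. The resulting objective is convex in $V$ and affine in $r$, so $\max_r$ and $\min_V$ can be exchanged. Maximizing over $r\in[0,1]$ produces the positive part in the statement. ∎

## Appendix C. Nonexistence of a universal decoder attaining the exponent

One sender suffices. Fix $0<\varepsilon<\frac12$, and let $W_\pm$ be the pure qubit states $\sqrt{1-\varepsilon}\,|0\rangle\pm\sqrt\varepsilon\,|1\rangle$. For a unitary $U$, let $W^U_\pm=UW_\pm U^*$. All these channels have capacity $h(\varepsilon)$, where $h$ is the binary entropy. With uniform $Q$ they also have the same exponent in Remark 1, which we denote by $E_r(R)$.

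**Proposition 2.** *Let $0<\delta<\varepsilon$ and $R=h(\delta)$. For every sequence of codes of rate $R$ whose encoders and decoders do not depend on $U$,*
$$
\limsup_{n\to\infty}-\frac1n\log\max_UErr(W^U)\le D(\delta\|\varepsilon)<E_r(R).
$$

*Proof.* The maximum over $U$ is at least the average under Haar measure. This average is the error probability on $W$ of the averaged measurement $\{\bar\Pi_m\}$. Its elements commute with every $U^{\otimes n}$, and hence with the total spin operator.

Fix $0<\delta'<\delta$ and put $w=\lfloor n\delta'\rfloor$. Let $P$ project onto total spin at least $n/2-w$. The multiplicity of spin $n/2-j$ is $\binom nj-\binom n{j-1}$. Therefore $\operatorname{Tr}P\le(n+1)\binom nw$, which is at most a quarter of the number of messages for large $n$. Since $\sum_m\operatorname{Tr}P\bar\Pi_m=\operatorname{Tr}P$, at least half of the messages satisfy $\operatorname{Tr}P\bar\Pi_m\le\frac12$.

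Let $v_m$ be the output vector of such a message. As $P$ commutes with $\bar\Pi_m$, its error probability is at least
$$\langle Pv_m,(I-\bar\Pi_m)Pv_m\rangle\ge\tfrac12\|Pv_m\|^2.$$
Every basis vector of Hamming weight $w$ lies in the range of $P$. Whatever the codeword,
$$
\|Pv_m\|^2\ge\binom nw\varepsilon^w(1-\varepsilon)^{n-w}\ge\frac{2^{-nD(w/n\|\varepsilon)}}{n+1}.
$$
Letting $n\to\infty$ and then $\delta'\uparrow\delta$ proves the first inequality.

For the second, put $\ell(t)=D(t\|\varepsilon)+h(t)$, which is affine and strictly increasing in $t$. Here
$$E_0=-\log\big[(1-\varepsilon)^{1+r}+\varepsilon^{1+r}\big]=\min_{0\le t\le1}\big[D(t\|\varepsilon)+r\ell(t)\big].$$
By the minimax theorem,
$$
E_r(R)=\min_{0\le t\le1}\big[D(t\|\varepsilon)+|\ell(t)-R|^+\big].
$$
For $t<\delta$ the first term exceeds $D(\delta\|\varepsilon)$. For $t>\delta$ the second term does, because $\ell(\delta)-R=D(\delta\|\varepsilon)$. At $t=\delta$ the sum is $2D(\delta\|\varepsilon)$. The minimum is attained, so it is strictly larger than $D(\delta\|\varepsilon)$. ∎

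## References

[1] D. Slepian, J. K. Wolf, "A coding theorem for multiple access channels with correlated sources," *Bell Syst. Tech. J.*, vol. 52, 1973.

[2] R. G. Gallager, "A perspective on multiaccess channels," *IEEE Trans. Inf. Theory*, vol. 31, 1985.

[3] Y. Liu, B. L. Hughes, "A new universal random coding bound for the multiple-access channel," *IEEE Trans. Inf. Theory*, vol. 42, 1996.

[4] L. Farkas, T. Kói, "Random access and source-channel coding error exponents for multiple access channels," arXiv:1301.6412.

[5] I. Csiszár, "Joint source-channel error exponent," *Probl. Control Inf. Theory*, vol. 9, 1980.

[6] J. Luo, A. Ephremides, "A new approach to random access: Reliable communication and reliable collision detection," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[7] A. Winter, "The capacity of the quantum multiple-access channel," *IEEE Trans. Inf. Theory*, vol. 47, 2001.

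[8] O. Fawzi, P. Hayden, I. Savov, P. Sen, M. M. Wilde, "Classical communication over a quantum interference channel," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[9] P. Sen, "Unions, intersections and a one-shot quantum joint typicality lemma," *Sādhanā*, vol. 46, 2021.

[10] H. Qi, Q. Wang, M. M. Wilde, "Applications of position-based coding to classical communication over quantum channels," *J. Phys. A*, vol. 51, 2018.

[11] H.-C. Cheng, "Simple and tighter derivation of achievability for classical communication over quantum channels," *PRX Quantum*, vol. 4, 2023.

[12] M. Mosonyi, Z. Szilágyi, M. Weiner, "On the error exponents of binary state discrimination with composite hypotheses," *IEEE Trans. Inf. Theory*, vol. 68, 2022.

[13] M. V. Burnashev, A. S. Holevo, "On the reliability function for a quantum communication channel," *Probl. Inf. Transm.*, vol. 34, 1998.

[14] J. M. Renes, "Tight lower bound on the error exponent of classical-quantum channels," *IEEE Trans. Inf. Theory*, vol. 71, 2025.

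[15] K. Li, D. Yang, "Reliability function of classical-quantum channels," *Phys. Rev. Lett.*, vol. 134, 2025.

[16] H.-C. Cheng, P.-C. Liu, "Error exponents for quantum packing problems via an operator layer cake theorem," arXiv:2507.06232.

[17] M. Dalai, "Lower bounds on the probability of error for classical and classical-quantum channels," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[18] H.-C. Cheng, E. P. Hanson, N. Datta, M.-H. Hsieh, "Non-asymptotic classical data compression with quantum side information," *IEEE Trans. Inf. Theory*, vol. 67, 2021.

[19] H. Barnum, E. Knill, "Reversing quantum dynamics with near-optimal quantum and classical fidelity," *J. Math. Phys.*, vol. 43, 2002.

[20] H.-C. Cheng, P.-C. Liu, preprint on one-shot pairwise bounds for multiple quantum hypothesis testing, 2026 (cited from memory, for attribution only).

[21] F. Dupuis, "Privacy amplification and decoupling without smoothing," *IEEE Trans. Inf. Theory*, vol. 69, 2023.

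[22] H.-C. Cheng, L. Gao, M. Berta, "Quantum broadcast channel simulation via multipartite convex splitting," arXiv:2304.12056.

[23] P. Colomer, A. Winter, "Decoupling by local random unitaries without simultaneous smoothing, and applications to multi-user quantum information tasks," *Commun. Math. Phys.*, vol. 405, 2024.

[24] J. Bourgain, L. Tzafriri, "Invertibility of 'large' submatrices with applications to the geometry of Banach spaces and harmonic analysis," *Israel J. Math.*, vol. 57, 1987.

[25] M. Hayashi, "Universal coding for classical-quantum channel," *Commun. Math. Phys.*, vol. 289, 2009.

[26] M. Hayashi, N. Cai, "Universal classical-quantum superposition coding and universal classical-quantum multiple access channel coding," *IEEE Trans. Inf. Theory*, vol. 68, 2022.

[27] R. Bhatia, *Matrix Analysis*, Springer, 1997.

[28] H. Araki, "On an inequality of Lieb and Thirring," *Lett. Math. Phys.*, vol. 19, 1990.

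[29] C. A. Fuchs, C. M. Caves, "Mathematical techniques for quantum communication theory," *Open Syst. Inf. Dyn.*, vol. 3, 1995.

[30] I. Csiszár, J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed., Cambridge University Press, 2011.

[31] H. Nagaoka, "The converse part of the theorem for quantum Hoeffding bound," arXiv:quant-ph/0611289.

[32] K. M. R. Audenaert, M. Nussbaum, A. Szkoła, F. Verstraete, "Asymptotic error rates in quantum hypothesis testing," *Commun. Math. Phys.*, vol. 279, 2008.

[33] A. Nazari, S. S. Pradhan, A. Anastasopoulos, "A new upper bound on the average error exponent for multiple-access channels," arXiv:1010.1322.
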